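\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Conformal product structures on reducible manifolds]{The classification of conformal product structures on compact reducible Riemannian manifolds}
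\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the conformal product structures on compact Riemannian manifolds of dimension $n\ge3$ with reducible holonomy. If the tangent bundle splits into two parallel distributions of rank at least $2$, every such structure other than the Levi-Civita connection comes from a triple product, as predicted by a conjecture of Moroianu and Pilca. In the remaining case there are exactly two further families. They yield real-analytic counterexamples to the conjecture in every dimension $n\geq 3$ and every rank.
\end{abstract}

\maketitle

\section{Introduction}

A Weyl connection on a Riemannian manifold $(M,g)$ is a torsion-free connection $D$ with $Dg=-2\theta\otimes g$ for some $1$-form $\theta$, the Lee form. A \emph{conformal product structure} \cite{bm} is a Weyl connection together with an orthogonal splitting $\T M=E\oplus F$ into non-zero $D$-parallel distributions. Its \emph{rank} is the smaller of the ranks of $E$ and $F$.

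Moroianu and Pilca have undertaken to determine these structures when $M$ is compact and $g$ has special holonomy. They settled the K\"ahler case in \cite{mpk} and part of the Einstein case in \cite{mpe}. Jiang \cite{j1} treated metrics of constant curvature and irreducible locally symmetric spaces of non-positive curvature. Without assumptions on the holonomy of $g$, he also constructed an example on $S^3$ \cite{j2} and proved a splitting theorem for analytic structures on compact simply connected manifolds \cite{j3}.

This paper is about the case where $g$ is reducible, that is, $\T M=A\oplus B$ for two non-zero orthogonal distributions which are parallel for the Levi-Civita connection $\nabla$. Following \cite{mp}, call $(M,g)$ a \emph{triple product} if $\T M$ is the orthogonal sum of three non-zero distributions $T_1,T_2,T_3$ which are locally tangent to the factors of a product $M_1\times M_2\times M_3$ on which
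$$g=\omega^2g_1+g_2+g_3,\qquad 0<\omega\in C^\infty(M_1\times M_2),$$
with $g_i$ a metric on $M_i$. The splitting $T_1\oplus(T_2\oplus T_3)$ is then a conformal product structure. Other examples come from the flat Weyl connection on $S^1\times S^{n-1}$.

\begin{conjecture}[{\cite[Conj.~1.2]{mp}}]\label{conj}
If a compact connected reducible Riemannian manifold admits a conformal product structure with $D\ne\nabla$, then it is conformally flat or a triple product.
\end{conjecture}

For closed $\theta$ this follows from \cite{m} and \cite{bfm}, as explained in \cite{mp}. The main theorem of \cite{mp} proves it under any one of six additional conditions, for instance that $\rk A=\rk B$, that $\theta$ vanishes on $E$ or on $F$, or that the involutions defining the two splittings commute. We know of no later progress on the conjecture.

We give a complete classification, with no additional condition. It involves the following family, in which $E$ is inclined at a variable angle to a parallel direction.

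\begin{definition}\label{tilted}
Let $(N_1,g_1)$ and $(N_2,g_2)$ be complete simply connected Riemannian manifolds with $\dim N_2\ge1$, and let $I$ be an open interval with coordinate $\sigma$. Let $\phi\in C^\infty(I)$ and $0<\mu\in C^\infty(I\times N_2)$ satisfy one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\dim N_1\ge1$, $0<\phi<\pi/2$ and $\mu=1$;
\item $N_1$ is a point, $0<\phi<\pi$, and $\mu(\sigma,\cdot)$ is constant whenever $\phi(\sigma)\neq\pi/2$.
\end{enumerate}
On $\R\times I\times N_1\times N_2$ put
\begin{equation}\label{model}
\begin{split}
g&=\di t^2+\mu^2\di\sigma^2+\cos^2\!\phi\;g_1+\sin^2\!\phi\;g_2,\\
E&=\R\,(\cos\phi\;\partial_t+\mu^{-1}\sin\phi\;\partial_\sigma)\oplus\T N_1.
\end{split}
\end{equation}
A connected Riemannian manifold $(M,g)$ with a smooth distribution $E$ is a \emph{tilted product} if there is a closed, possibly empty, submanifold $\Sigma$ of codimension at least $2$ such that the universal cover of $M\setminus\Sigma$, with the lifts of $g$ and $E$, has the form \eqref{model}.
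\end{definition}

A \emph{sphere of revolution} is a sphere $S^m$ with a smooth metric of the form $\di\ell^2+\beta(\ell)^2g_{S^{m-1}}$ in polar coordinates. A vector field is \emph{closed conformal} if its covariant derivative is a function times the identity. Our main result is:

\begin{theorem}\label{main}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge3$ with a non-trivial orthogonal $\nabla$-parallel splitting $\T M=A\oplus B$. Let $(D,E\oplus F)$ be a conformal product structure with $D\neq\nabla$. Assume, as we may, that $\rk A\le\rk B$ and $\rk E\le\rk F$. Then at least one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item $(M,g)$ is a triple product with $T_1\in\{E,F\}$ and $T_3\in\{A,B\}$.
\item $\rk A=1$ and $(M,g,E)$ is a tilted product with $A=\R\partial_t$.
\item $\rk A=\rk E=1$, the universal cover of $M$ is the Riemannian product of $\R$ and a sphere of revolution $N$, and each leaf of $F$ in $\R\times N$ is the graph of a function $u\in C^\infty(N)$ for which $\nabla u/\sqrt{1+|\nabla u|^2}$ is closed conformal.
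\end{enumerate}
Conversely, every splitting $E\oplus E^\perp$ as in (I), (II) or (III) defines a conformal product structure.
\end{theorem}

This answers \cite[Question~1.1]{mp}. In particular:

\begin{corollary}
If $\rk A\ge2$ and $\rk B\ge2$, then $(M,g)$ is a triple product. Thus Conjecture~\ref{conj} holds for all manifolds without a parallel line field.
\end{corollary}

The restriction on the ranks cannot be removed:

\begin{theorem}\label{counter}
Let $n\ge3$, $1\le r\le n/2$ and $\varepsilon>0$. Write the points of $S^{n-1}\subset\R^r\times\R^{n-r}$ as $(x',x'')$. The real-analytic reducible metric
$$g_\varepsilon=\di t^2+g_{S^{n-1}}+\varepsilon\,(\di|x'|^2)^2$$
on $S^1\times S^{n-1}$ carries a real-analytic conformal product structure of rank $r$ with non-closed Lee form. It is neither conformally flat nor a triple product. Hence Conjecture~\ref{conj} is false in every dimension $n\ge3$.
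\end{theorem}

As in \cite{mp}, we start by comparing the curvatures of $D$ and $\nabla$. Instead of taking a trace of the resulting identity, we solve it at the points where the two involutions do not commute. (For exact $\theta$, their commutation was already studied by Tashiro \cite{t2}.) In rank at least $2$ this gives a closed system of differential equations, which propagates along geodesics. In rank $1$ we use an integral formula weighted by the angle between the splittings when $\rk A\geq2$, and Riccati equations along the leaves when $\rk A=1$. In the last case the leaves are totally umbilical hypersurfaces of a product $\R\times N$. The local description of a single such hypersurface, as a graph over a warped product, is due to Souam and Van der Veken \cite{sv} and to de Lima and dos Santos \cite{ls}.

Section~2 fixes the notation. Section~3 discusses the examples and proves Theorem~\ref{counter}. Structures of rank at least $2$ are treated in Section~4, and those of rank $1$ in Sections~5 and~6. The Appendix contains the linear algebra needed in Section~4.

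\section{Definitions and notation}

We write $g=\la\cdot,\cdot\ra$ and identify vectors with $1$-forms. The orthogonal projection of $X$ onto a subspace $C$ is $X_C$. We set $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$$(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X,\qquad (X\odot Y)Z=\la X,Z\ra Y+\la Y,Z\ra X.$$
Let $P$ and $S$ be the orthogonal involutions with $+1$-eigenspaces $A$ and $E$, respectively.

The Weyl connection with Lee form $\theta$ is $D_X=\nabla_X+\theta(X)\Id+\theta\wedge X$. So $DS=0$ reads
\begin{equation}\label{dS}
\nabla_XS=[X\wedge\theta,S]=SX\odot\theta-S\theta\odot X,
\end{equation}
or equivalently
\begin{equation}\label{dZ}
\la\nabla_XZ,W\ra=\la X,Z\ra\theta(W)-\la X,W\ra\theta(Z),\qquad Z\in\Gamma(E),\ W\in\Gamma(F).
\end{equation}
Thus an orthogonal splitting defines a conformal product structure if and only if both distributions are integrable with totally umbilical leaves. Their mean curvature vectors are then $\theta_F$ and $\theta_E$. For a smooth splitting it suffices to check this on a dense open set.

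Define
$$HX:=\nabla_X\theta-\theta(X)\theta+\tfrac12|\theta|^2X.$$
The connection $\nabla_X+\theta\wedge X$ preserves $S$, and its curvature is $R_{X,Y}+HX\wedge Y+X\wedge HY$. The latter therefore commutes with $S$; this is a form of \cite[Eq.~(7)]{mpk}. Two consequences will be used. Since $R_{X,Y}=0$ for $X\in A$ and $Y\in B$,
\begin{equation}\label{star}
HX\wedge Y+X\wedge HY\ \text{ commutes with $S$ for all } X\in A,\ Y\in B.
\end{equation}
By the pair symmetry of $R$, with $H^*$ the adjoint of $H$,
\begin{equation}\label{RZW}
R_{Z,W}=-H^*Z\wedge W-Z\wedge H^*W,\qquad Z\in E,\ W\in F.
\end{equation}

Put
$$\alpha:=SP-PS,\qquad U:=\{x\in M\mid\alpha_x\ne0\}.$$
At a point of $U$, the symmetric endomorphism $X\mapsto(SX)_A$ of $A$ has an eigenvalue $\cos2\phi$ with $0<\phi<\pi/2$. If $a$ is a corresponding unit eigenvector, then $Sa=\cos2\phi\,a+\sin2\phi\,b$ for a unit vector $b\in B$. We always write $c=\cos\phi$ and $s=\sin\phi$. Then
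\begin{equation}\label{frame}
e:=ca+sb\in E,\qquad f:=-sa+cb\in F.
\end{equation}
The plane $\Pi$ spanned by $a,b$ is invariant under $P$ and $S$. We denote by $A',B',E',F'$ the intersections of $A,B,E,F$ with $\Pi^\perp$.

\begin{hypothesis}\label{hyp}
The assumptions of Theorem~\ref{main} hold, so $\theta\not\equiv0$ and $\rk B,\rk F\ge2$. If $\rk A=1$, then $A$ is spanned by a parallel unit vector field $a$. If $\rk E=1$, then $E$ is spanned by a unit vector field $\xi$.
\end{hypothesis}

The vector fields exist on a finite cover. The conclusions of Theorem~\ref{main} descend to $M$, because the set $\Sigma$ we obtain is determined by the two splittings. When $\rk A=1$, the universal cover is a Riemannian product $\widetilde M=\R\times N$ with $a=\partial_t$.

\begin{lemma}\label{triv}
Under Hypothesis~\ref{hyp}, if $\theta=0$ on $U$, then $U=\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{dS}, the continuous function $|\alpha|$ is locally constant on $U$. So the components of $U$ are closed in $M$, and $U$ is empty or equal to $M$. The second case is excluded by $\theta\not\equiv0$.
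\end{proof}

We shall use three classical results.

\begin{theorem}[Ponge--Reckziegel {\cite[Thm.~1]{pr}}]\label{PR}
If a complete simply connected Riemannian manifold has two orthogonal complementary foliations, the first totally umbilical and the second totally geodesic, then they are the factor foliations of a global product $M_1\times M_2$ with metric $\omega^2g_1+g_2$, where $\omega\in C^\infty(M_1\times M_2)$.
\end{theorem}

\begin{theorem}[Tashiro \cite{t1}; see also \cite{k}]\label{Tash}
Let $u$ be a non-constant function with closed conformal gradient on a complete connected Riemannian manifold of dimension $m\ge2$. If $u$ has at least two critical points, the manifold is a sphere of revolution $\di\ell^2+\beta(\ell)^2g_{S^{m-1}}$, the function $u$ depends only on $\ell$, and $u'$ is a constant multiple of $\beta$.
\end{theorem}

\begin{theorem}[Reeb's global stability theorem; see \cite{cc}]\label{Reeb}
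If a transversely orientable codimension one foliation of a closed connected manifold has a compact leaf with finite fundamental group, then its leaves are the fibres of a fibration over $S^1$.
\end{theorem}

\section{Triple products and tilted products}

\begin{proposition}\label{commute}
Under Hypothesis~\ref{hyp}, if $U=\emptyset$, then (I) holds.
\end{proposition}

\begin{proof}
Since $S$ and $P$ commute, $\T M$ is the sum of the subbundles $A\cap E$, $B\cap F$, $B\cap E$ and $A\cap F$. For $Z\in\Gamma(A\cap E)$ and $W\in\Gamma(B\cap F)$, the left-hand side of \eqref{dZ} vanishes for all $X$. So if both bundles are non-zero, $\theta$ vanishes on both. The same holds for $B\cap E$ and $A\cap F$. Hence one of the four bundles is zero, which means that one of $E,F$ is contained in one of $A,B$. The inclusion is strict because $S$ is not parallel.

By \cite[Prop.~3.4]{mp} and its proof, if $SP=PS$ and, say, $E\subset A$, then $(M,g)$ is a triple product with $T_1=E$, $T_2=A\cap F$ and $T_3=B$.
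\end{proof}

\begin{proposition}\label{converse}
The splittings in (I), (II) and (III) are conformal product structures.
\end{proposition}

\begin{proof}
The factors of a metric $\omega_1^2h_1+\omega_2^2h_2$ on a product are totally umbilical, for arbitrary positive functions $\omega_1,\omega_2$. This covers (I), and also the interior of $\{\phi=\pi/2\}$ in \eqref{model}.

Where $\phi\neq\pi/2$ in \eqref{model}, we may reparametrize $\sigma$ so that $\mu=1$. Define coordinates $y,z$ by $\di y=\di t+\tan\phi\,\di\sigma$ and $\di z=-\di t+\cot\phi\,\di\sigma$. Then
$$g=\cos^2\!\phi\,(\di y^2+g_1)+\sin^2\!\phi\,(\di z^2+g_2),$$
and $E$ is tangent to the first factor. By density this proves the claim for (II). Computing the two mean curvature vectors on this set gives
\begin{equation}\label{lee}
\theta=-\frac{\di\phi}{\di\sigma}\,\di t .
\end{equation}

In (III), a unit normal of the graph of $u$ is $\xi=\sqrt{1-|V|^2}\,\partial_t+V$, where $V=-\nabla u/\sqrt{1+|\nabla u|^2}$. If $\nabla V=\lambda\,\Id$ on $N$, then $\nabla_X\xi=\lambda X$ for all $X\perp\xi$. So the leaves of $F$ are totally umbilical, and those of $E$ are so trivially.
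\end{proof}

\begin{example}
For compact $N_1,N_2$ and a non-constant periodic function $\phi:\R\to(0,\pi/2)$, formula \eqref{model} with $\mu=1$ defines a tilted product on $T^2\times N_1\times N_2$. Here $S$ and $P$ commute nowhere.
\end{example}

\begin{example}
Let $v:\R\to\R^n$ be periodic, non-constant and $C^1$-small. The spheres of radius $\exp(\tau)$ and centre $\exp(\tau)v(\tau)$ foliate $\R^n\setminus\{0\}$, which is conformal to $\R\times S^{n-1}$. This foliation descends to $S^1\times S^{n-1}$ and is of type (III). It is not invariant under the flow of $\partial_t$, so it is not of type (I) or (II).
\end{example}

\begin{proof}[Proof of Theorem~\ref{counter}]
Put $|x'|=\cos\phi$ if $r\ge2$, and $x'=\cos\phi$ if $r=1$. On a dense open set,
$$g_\varepsilon=\di t^2+(1+\varepsilon\sin^22\phi)\,\di\phi^2+\cos^2\!\phi\;g_{S^{r-1}}+\sin^2\!\phi\;g_{S^{n-r-1}},$$
where the third term is absent for $r=1$. This has the form \eqref{model} with $\mu=1$ and $\di\phi/\di\sigma=\kappa:=(1+\varepsilon\sin^22\phi)^{-1/2}$. Let $E_\varepsilon$ be the corresponding distribution.

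For $\varepsilon=0$, the map $(t,x)\mapsto\exp(-t)x$ takes $E_0$ to the constant distribution $\R^r$ on $\R^n\setminus\{0\}$. So $E_0$ extends analytically to $S^1\times S^{n-1}$. Writing $g_\varepsilon=g_0(G\cdot,\cdot)$, we have $E_\varepsilon=G^{-1/2}E_0$, so $E_\varepsilon$ extends analytically as well. By Proposition~\ref{converse} it defines a conformal product structure, whose Lee form $-\kappa\,\di t$ is not closed.

A plane spanned by $\partial_\sigma$ and a vector tangent to $S^{n-r-1}$ has sectional curvature $\kappa^2-\kappa\frac{\di\kappa}{\di\phi}\cot\phi$. This equals $(1+\varepsilon)^{-1}$ at $\phi=\pi/4$ and tends to $1+4\varepsilon$ as $\phi\to0$. A product $\R\times N$ is conformally flat only if $N$ has constant curvature, so $g_\varepsilon$ is not conformally flat.

Suppose finally that $g_\varepsilon$ is a triple product. The sphere is simply connected and not a product of manifolds, so by de Rham's theorem every metric on it has irreducible holonomy. The only proper non-zero parallel distributions are therefore $\R\partial_t$ and $\T S^{n-1}$. Since $T_1\oplus T_2$ is parallel of rank at least $2$, it equals $\T S^{n-1}$. But $T_1$ is totally umbilical and $T_2$ is totally geodesic, so Theorem~\ref{PR} would make $S^{n-1}$ a product. This is a contradiction.
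\end{proof}

\section{Conformal product structures of rank at least two}

In this section Hypothesis~\ref{hyp} holds and $\rk E\ge2$. The main step is:

\begin{proposition}\label{thetaB}
We have $\theta_B=0$ on $U$. If $\rk A\ge2$, then $U=\emptyset$.
\end{proposition}

We prepare the proof by two lemmas on the open set $\Omega:=\{x\in U\mid\theta_B(x)\ne0\}$.

\begin{lemma}\label{HPS}
On $\Omega$ we have $H=uP+wS$ for smooth functions $u,w$.
\end{lemma}

\begin{proof}
As $P$ and $S$ are linearly independent on $U$, it suffices to show that $H$ lies in their span on a dense subset of $\Omega$.

Let $\rk A\ge2$. By Lemma~\ref{alg} in the Appendix, the claim can only fail at points where the endomorphism $Y\mapsto(SY)_B$ of $B$ is scalar. By \eqref{dS}, the covariant derivative of this endomorphism in the direction $a$ is $\sin2\phi\;b\odot\theta_B$. On $\Omega$ this has two distinct eigenvalues. So these points form a closed subset of $\Omega$ with empty interior.

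Let $\rk A=1$, so that $B'=E'\oplus F'$. Lemma~\ref{alg} gives $HX=uPX+wSX+\la\varrho,X\ra a$ with $\varrho\in B$. For non-zero $Z\in E'$ and $W\in F'$, we apply \eqref{RZW} to the pairs $(Z,W)$, $(e,W)$ and $(Z,f)$. As $R_{a,\cdot}=0$, we get
$$R_{Z,W}=2u\,Z\wedge W,\qquad R_{b,W}=(2u\,b-\cot\phi\,\varrho)\wedge W,\qquad R_{b,Z}=(2u\,b+\tan\phi\,\varrho)\wedge Z.$$
The symmetry of $R$ forces $\varrho\perp Z$ and $\varrho\perp W$, so $\varrho=rb$ for some function $r$. Hence $Z\wedge W$, $b\wedge W$ and $b\wedge Z$ are eigenvectors of $R$, with eigenvalues $2u$, $2u-r\cot\phi$ and $2u+r\tan\phi$.

Suppose $r\ne0$ at some point of $\Omega$. Since $\nabla_aR=0$, the three eigenvalues are constant in the direction $a$. It follows that $a(\phi)=0$. Moreover, for local sections $Z,W$, the derivatives $\nabla_a(b\wedge W)$ and $\nabla_a(b\wedge Z)$ lie in eigenspaces of $R$ orthogonal to $Z\wedge W$. This gives $\nabla_ab\perp Z,W$, so $\nabla_ab=0$. Thus $\nabla_ae=\nabla_af=0$. Now \eqref{dZ} with $X=a$, applied to the pairs $(e,f)$, $(e,W)$ and $(Z,f)$, yields $\theta(b)=\theta(W)=\theta(Z)=0$. This contradicts $\theta_B\neq0$, so $r=0$.
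\end{proof}

\begin{lemma}\label{uw}
On $\Omega$ we have $\di u=0$ and $\di w=2w\theta$.
\end{lemma}

\begin{proof}
Since $H$ is symmetric, the Ricci identity for $\theta$ is
$$R_{X,Y}\theta=(\nabla_XH)Y-(\nabla_YH)X+\theta(Y)HX-\theta(X)HY-\theta(HX)Y+\theta(HY)X.$$
Take $X\in A$ and $Y\in B$, use \eqref{dS}, and set $\beta:=\di w-2w\theta$. We obtain
$$\beta(X)SY-\beta(Y)SX=\di u(X)Y+\di u(Y)X.$$
Its components in $E$ and $F$ are
$$(\beta-\di u)(X)\,Y_E=(\beta+\di u)(Y)\,X_E,\qquad(\beta+\di u)(X)\,Y_F=(\beta-\di u)(Y)\,X_F.$$
As $a_E$ and $b_E$ are non-zero, the first equation shows that $(\beta-\di u)|_A$ and $(\beta+\di u)|_B$ are either both zero or both non-zero. In the second case the projections of $A$ and $B$ onto $E$ lie in one line, contradicting $\rk E\ge2$. The second equation is treated in the same way. So $\beta=\di u=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thetaB}]
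Suppose that $\Omega$ contains a point $x_0$. We first extend the two lemmas to all of $M$. Let $\gamma:[0,\infty)\to M$ be a geodesic starting at $x_0$. Put
$$u_0:=u(x_0),\qquad w_0(\tau):=w(x_0)\exp\Big(2\int_0^\tau\theta(\dot\gamma)\Big).$$
Then $H=u_0P+w_0S$ along $\gamma$ for small $\tau$. Assume that this holds on $[0,\tau_0]$, with $\tau_0>0$.

In a parallel frame along $\gamma$, both $P$ and $\dot\gamma$ are constant. By \eqref{dS} and the definition of $H$, the triple $(S,\theta,w_0)$ solves an autonomous polynomial system of ordinary differential equations on $[0,\tau_0]$. So on $[0,\tau_0]$ the smooth function $|\alpha|^2|\theta_B|^2$ agrees with a non-zero analytic function defined on a larger open interval. It therefore does not vanish to infinite order at $\tau_0$, and $\gamma(\tau)\in\Omega$ for $\tau$ slightly larger than $\tau_0$.

For these $\tau$ we have $H=u_1P+w_1S$, where $u_1$ is constant and $w_1'=2w_1\theta(\dot\gamma)$. Extend $w_1$ across $\tau_0$ by this equation. Since $H$ is smooth, $(u_1-u_0)P+(w_1-w_0)S$ vanishes to infinite order at $\tau_0$. So does its commutator with $P$, which is $(w_1-w_0)\alpha$. Now $\alpha$ does not vanish to infinite order at $\tau_0$, and $w_1-w_0$ is either nowhere zero or identically zero. Hence $w_1=w_0$, and then $u_1=u_0$.

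Thus $H=u_0P+w_0S$ along all of $\gamma$, and $\gamma(\tau)\in\Omega$ outside a discrete set of values of $\tau$. These geodesics cover $M$. We conclude that $\Omega$ is dense, and that on all of $M$
$$H=uP+wS,\qquad\di w=2w\theta,$$
with $u$ constant and $w=\frac1n\tr(S(H-uP))$ smooth.

If $w\not\equiv0$, then $w$ has no zeros and $\theta=\di\varphi$ with $\varphi=\frac12\log|w|$. At an extremum of $\varphi$, the endomorphism $uP+wS$ is the Hessian of $\varphi$, so it is semi-definite. If $|w|>|u|$, its quadratic form would be definite with opposite signs on $E$ and $F$. If $|w|<|u|$, the same would happen on $A$ and $B$. So $|w|=|u|$ at both the maximum and the minimum of $|w|$. Then $\theta\equiv0$, a contradiction.

If $w\equiv0$, put $n_A=\rk A$ and $n_B=\rk B$. Taking the traces of $H=uP$ on $A$ and on $B$ gives
$$\dv\Big(\frac{\theta_A}{n_A}+\frac{\theta_B}{n_B}\Big)=-\Big(1-\frac1{n_A}\Big)|\theta_A|^2-\Big(1-\frac1{n_B}\Big)|\theta_B|^2.$$
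Integration yields $\theta_B\equiv0$, again a contradiction. Hence $\Omega=\emptyset$.

The argument used $\rk B\geq2$, but not $\rk A\le\rk B$. If $\rk A\ge2$, we can therefore exchange $A$ and $B$. Then $\theta=0$ on $U$, and Lemma~\ref{triv} applies.
\end{proof}

\begin{proposition}\label{tilt2}
If $\rk A=1$ and $U\ne\emptyset$, then (II) holds.
\end{proposition}

\begin{proof}
Put $h:=\theta(a)$. On $U$ we have $\theta=ha$, and \eqref{dZ} gives
$$\di\phi=-hb,\qquad\nabla_Xb=h\tan\phi\,X_{E'}-h\cot\phi\,X_{F'},\qquad\la\nabla_XZ,W\ra=0$$
for $Z\in\Gamma(E')$ and $W\in\Gamma(F')$. So locally $b=\di\sigma$, $\phi=\phi(\sigma)$ and $h=-\phi'$. The level sets of $(t,\sigma)$ are local Riemannian products along $E'\oplus F'$. The flow of $b$ preserves $E'$ and $F'$, and rescales the metric on them in proportion to $c^2$ and $s^2$. Thus \eqref{model} holds locally on $U$, with $\mu=1$.

The planes $b\wedge Z$ and $b\wedge W$ have sectional curvatures $-c''/c$ and $-s''/s$, which differ by $h'/(sc)$. By compactness, $|\di h|\le C_0sc$ on $U$ for some constant $C_0$. The smooth function $\Theta:=|a_E|^2|a_F|^2+h^2$ equals $s^2c^2+h^2$ on $U$. It therefore satisfies $|\di\Theta|\le(C_0+1)\Theta$ on $\overline U$.

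Let $x\in\overline U\setminus U$ with $\Theta(x)>0$. Then $h(x)\neq0$, and $a$ lies in $E$ or $F$ at $x$, say in $E$. By \eqref{dS}, $\nabla_X(a_F)=hX_F$ at $x$. So near $x$ the set $M\setminus U=\{a_F=0\}$ is a submanifold of codimension $\rk F\ge2$. It follows that $\overline U\cap\{\Theta>0\}$ is open. By Gronwall's inequality no path can leave this set, so it is all of $M$. Hence $\Sigma:=M\setminus U$ is a closed submanifold of codimension at least $2$.

Since $a(\phi)=0$ and $\nabla_ab=0$, the preimage of $U$ in $\widetilde M$ is $\R\times N^\circ$ for an open set $N^\circ\subset N$, to which $\phi$ and $b$ descend. On $N^\circ$ consider
$$\hat g:=(sc)^{-2}\,b\otimes b+c^{-2}g|_{E'}+s^{-2}g|_{F'}.$$
This metric dominates that of $N$, and $|\di\log(sc)|_{\hat g}\le|h|$ is bounded. So $\hat g$ is complete. The distributions $\R b$, $E'$ and $F'$ are parallel for $\hat g$, so de Rham's theorem splits the universal cover of $N^\circ$ accordingly. This is case (a) of Definition~\ref{tilted}.
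\end{proof}

\section{An integral formula in rank one}

From now on Hypothesis~\ref{hyp} holds and $E=\R\xi$. Put $\lambda:=-\theta(\xi)$ and $QX:=\nabla_X\theta-\theta(X)\theta$. As in \cite[Lemma~2.7]{mpe}, equation \eqref{dZ} becomes
\begin{equation}\label{dxi}
\nabla_X\xi=\lambda X+\la X,\xi\ra\theta.
\end{equation}
Differentiating once more gives
\begin{equation}\label{Rxi}
R_{X,Y}\xi=X(\lambda)Y-Y(\lambda)X+\la Y,\xi\ra QX-\la X,\xi\ra QY.
\end{equation}

We have $U=\{\xi_A\ne0,\ \xi_B\ne0\}$, and we work on an open set $M^\circ\supset U$. If $\rk A\ge2$, let $M^\circ:=U$ and $a:=\xi_A/|\xi_A|$. If $\rk A=1$, let $M^\circ:=\{\xi_B\ne0\}$, keep the parallel field $a$, and allow $0<\phi<\pi$. In both cases $\xi=ca+sb$ on $M^\circ$ with $b=\xi_B/|\xi_B|$. We define $f,\Pi,A',B'$ as in Section~2, and set
$$i:=\rk A-1,\qquad j:=\rk B-1\ge1,\qquad\vartheta:=\theta_{B'},\qquad\nu:=\lambda/s.$$
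The components of \eqref{dxi} along $f$, $A'$ and $B'$ are
\begin{equation}\label{dab}
\begin{gathered}
\di\phi=\theta(b)a-\theta(a)b,\\
c\nabla_Xa=\lambda X_{A'}+\la X,\xi\ra\theta_{A'},\qquad s\nabla_Xb=\lambda X_{B'}+\la X,\xi\ra\vartheta.
\end{gathered}
\end{equation}
In particular $f(\phi)=\lambda$, $\nabla_fa=\nabla_fb=0$ and $\dv b=j\nu$. On $U$ we also have $\dv a=i\lambda/c$, and there we define
$$k:=a(\lambda)/c,\qquad\rho:=\nu\theta(b)-k.$$

\begin{lemma}\label{basic}
Let $Y,Y'\in B'$. On $M^\circ$ we have
\begin{equation}\label{Qf}
Y(\lambda)=0,\qquad Qf=a(\lambda)b-b(\lambda)a.
\end{equation}
On $U$ we have $QY=kY$, and
\begin{equation}\label{rho}
\la\nabla_Y\vartheta,Y'\ra=\theta(Y)\theta(Y')-\rho\la Y,Y'\ra,\qquad\dv\vartheta=-j\rho,\qquad a(\nu)=-c\rho/s.
\end{equation}
\end{lemma}

\begin{proof}
The vector $R_{f,Y}\xi=f(\lambda)Y-Y(\lambda)f$ equals $cR_{b,Y}\xi$, so it lies in $B$. Hence $Y(\lambda)=0$. The formulas for $Qf$ and $QY$ follow from \eqref{Rxi}, since $R_{a,b}=R_{a,Y}=0$.

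The first identity in \eqref{rho} follows from $QY=kY$, $\vartheta=\theta_B-\theta(b)b$ and $\nabla_Yb=\nu Y$. Its trace gives the second, because $\la\nabla_b\vartheta,b\ra=-|\vartheta|^2$ by \eqref{dab}. The third follows from $a(\lambda)=ck$ and $a(\phi)=\theta(b)$.
\end{proof}

\begin{proposition}\label{integral}
If $\rk A\ge2$, then $U=\emptyset$.
\end{proposition}

\begin{proof}
By \eqref{dab} we have $\theta_\Pi=-b(\phi)a+a(\phi)b$, so $\theta_\Pi(\phi)=0$. Also $[a,b]\in A'\oplus B'$, so $[a,b](\phi)=0$. Using $c\theta(a)=-\lambda-s\theta(b)$, we find
$$\dv\theta_\Pi=\theta(a)\dv a+\theta(b)\dv b=-\frac{i\lambda^2}{c^2}+\lambda\theta(b)\Big(\frac js-\frac{is}{c^2}\Big).$$
Let $w:=(s^jc^i)^3$, so that $w'=3w(jc/s-is/c)$ as a function of $\phi$. Together with \eqref{rho}, we obtain
\begin{align*}
\dv(w\nu a)&=w'\nu\theta(b)-\frac{wc\rho}{s}+\frac{iw\lambda^2}{sc},\\
\dv\Big(\frac{wc}{js}\,\vartheta\Big)&=-\frac{wc\rho}s,\qquad\qquad
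\dv\Big(\frac{3wc}s\,\theta_\Pi\Big)=w'\nu\theta(b)-\frac{3iw\lambda^2}{sc}.
\end{align*}
Therefore
\begin{equation}\label{intf}
\dv\Big(\frac ws\Big(\lambda a-\frac cj\,\vartheta-3c\,\theta_\Pi\Big)\Big)=\frac{4iw\lambda^2}{sc}.
\end{equation}
Since $i,j\ge1$, the vector field on the left is $O(s^2c^2)$ and its derivative is $O(sc)$. The function $sc=|\xi_A||\xi_B|$ is Lipschitz on $M$, so the vector field extends by zero to a $C^1$ field on $M$. Integrating \eqref{intf} gives $\lambda=0$ on $U$.

Lemma~\ref{basic}, applied also with $A$ and $B$ exchanged, now shows that $Q$ vanishes on $F=\R f\oplus A'\oplus B'$ over $U$. As $\theta\in F$ on $U$, we get $\theta(|\theta|^2)=2|\theta|^4$ there. The flow of $\theta$ is complete and preserves $U$, because $\theta(\phi)=0$. A non-zero solution of this Riccati equation would blow up in finite time. So $\theta=0$ on $U$, and Lemma~\ref{triv} applies.
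\end{proof}

\section{Rank one structures on manifolds with a parallel line field}

It remains to treat the case $\rk A=\rk E=1$. We keep the notation of Section~5, so $j=n-2$. A dot denotes the derivative $\nabla_a$. We put $V:=\xi_B$ and $p:=\dot\phi$, and extend $c=\la\xi,a\ra$ and $s=|V|$ to $M$. By \eqref{dab}, $s\dot b=c\vartheta$ on $M^\circ$.

Taking the trace of \eqref{Rxi} over $F$ and projecting \eqref{dxi} onto $B$, we get
\begin{equation}\label{lin}
X(\lambda)=-\tfrac1j\Ric(X,V),\qquad\nabla_XV=\lambda X_B,\qquad X\in F.
\end{equation}
This is a linear system for $(V,\lambda)$. So on a leaf of $F$, either $V\equiv0$ and $\lambda\equiv0$, and we call the leaf \emph{horizontal}, or $(V,\lambda)$ has no zero. A point where $V=0$ and $\lambda\neq0$ is called a \emph{pole}. The horizontal leaves in $\widetilde M$ are slices $\{t\}\times N$. Not all leaves are horizontal, since $\theta\not\equiv0$.

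By \eqref{lin} and \eqref{Qf}, $\Ric(b)=-jKb$ for a function $K$ on $M^\circ$. As $\nabla_a\Ric=0$, we have $\dot K=0$. We call the maximal integral curves of $f$ in $M^\circ$ \emph{meridians}. They are geodesics of the leaves, and along them
\begin{equation}\label{mer}
\phi'=\lambda,\qquad\lambda'=Ksc,\qquad t'=-s.
\end{equation}

On a leaf in $\widetilde M$, which is complete, the function $t$ has gradient $a_F=-sf$ and Hessian $-c\lambda g$. On a non-horizontal leaf, its critical points are thus the poles, and they are non-degenerate extrema. Each end of a meridian is either infinite or a pole, and meridians reach a pole from all directions in its leaf. By Theorem~\ref{Tash}, \emph{if both ends of a meridian are poles, then its leaf in $\widetilde M$ is compact}.

Finally, differentiate $f(\phi)=\lambda$ along $a$. Using $\dot f=-p\xi+c\dot b$ and $p=c\,\xi(\phi)-s\lambda$, we obtain on $M^\circ$
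\begin{equation}\label{fp}
c\,f(p)=c\dot\lambda+p(p+s\lambda).
\end{equation}

\begin{proposition}\label{compact}
If some leaf of $F$ in $\widetilde M$ is compact, then (III) holds.
\end{proposition}

\begin{proof}
A compact leaf in $\widetilde M$ is a slice or, by Theorem~\ref{Tash}, a sphere. So it is simply connected. By Theorem~\ref{Reeb}, the leaves in $\widetilde M$ are the compact fibres of a trivial fibration over $\R$. For each leaf $L$, the projection $L\to N$ is therefore a homotopy equivalence. Hence $N$ is compact and the projection has degree $\pm1$. Its Jacobian is $\pm c$, so $\int_Lc\neq0$.

Suppose that $c$ vanishes at a point $x\in L$. Parametrize the meridian through $x$ by arc length $\ell$, with $\ell=0$ at $x$. By Theorem~\ref{Tash}, $L$ has metric $\di\ell^2+C s^2g_{S^j}$ for a constant $C$, and $s$ and $c$ depend only on $\ell$.

Since $\nabla_fb=0$, the meridian projects into a geodesic of $N$, whose arc length $\sigma$ satisfies $\sigma'=c$. Moreover $K=-\frac1j\Ric(\partial_\sigma,\partial_\sigma)$ is a function of $\sigma$. The system
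$$\sigma'=\cos\phi,\qquad\phi'=\lambda,\qquad\lambda'=K(\sigma)\sin\phi\cos\phi$$
is invariant under $(\ell,\sigma,\phi,\lambda)\mapsto(-\ell,\sigma,\pi-\phi,\lambda)$. As $\phi(0)=\pi/2$, the function $c$ is odd in $\ell$ and $s$ is even. So $\int_Lc=0$, a contradiction.

Thus $c$ has no zeros, and we may assume $c>0$. Each leaf covers the simply connected manifold $N$, so it is the graph of a function $u$. Along the leaf $V=-\nabla u/\sqrt{1+|\nabla u|^2}$, and by \eqref{lin} this is a closed conformal vector field on $N$. For a non-horizontal leaf it is a non-zero gradient field. By Theorem~\ref{Tash}, $N$ is a sphere of revolution.
\end{proof}

\emph{In the rest of this section we assume that no leaf in $\widetilde M$ is compact.} Every meridian then has an infinite end. We show in two steps that $\dot\xi=0$.

\begin{lemma}\label{step1}
On $M^\circ$ we have $c\vartheta=0$, that is, $\dot b=0$.
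\end{lemma}

\begin{proof}
We must show that the open set $U_1:=\{x\in U\mid\vartheta(x)\ne0\}$ is empty.

On $U$ we have $\di\lambda=k\xi+KV$, as one checks on $a$, $f$ and $B'$. By \eqref{dxi}, $\di\xi=\xi\wedge\theta$ and $\di V=\xi\wedge\theta_B$. Hence
$$0=\di k\wedge\xi+k\,\xi\wedge\theta+\di K\wedge V+K\,\xi\wedge\theta_B.$$
Evaluating on $(Y,f)$ and $(Y,a)$ for $Y\in B'$ gives $Y(K)=0$ and $Y(k)=(k+K)\theta(Y)$. From $QY=kY$ we also get $Y(\theta(b))=(\theta(b)+\nu)\theta(Y)$. With $\kappa:=K-\nu^2$, it follows that
\begin{equation}\label{drho}
Y(\kappa)=0,\qquad Y(\rho)=(\rho-\kappa)\theta(Y),\qquad Y\in B'.
\end{equation}
Moreover $\di K=b(K)b$ on $U$. Differentiating this along $a$ gives $b(K)\dot b=0$, so $\di K=0$ on $U_1$.

The flow of $\vartheta$ preserves $\phi$, so it is complete on $U$. It preserves the sets
$$U_+:=U_1\cap\{\kappa\ge0\},\qquad U_-:=U_1\cap\{\kappa<0\},$$
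and their intersections with the compact sets $\{|sc|\ge\delta\}$, $\delta>0$. The integral of $\dv\vartheta=-j\rho$ over such an invariant set is zero. So if $\rho$ does not change sign on $U_+$, it vanishes almost everywhere there, and likewise for $U_-$.

\smallskip
\emph{The set $U_+$ has measure zero.} The leaves of $B'=B\cap F$ in $U$ are complete, because they lie in compact level sets of $\phi$. Through a point of $U_+$, take a unit speed geodesic of such a leaf, with velocity $Y$ satisfying $\theta(Y)>0$ at time $0$. By \eqref{rho} and \eqref{drho}, the positive function $\psi:=\exp(-\int\theta(Y))$ on $\R$ satisfies
$$\psi''=\rho\psi,\qquad\psi'''=\kappa\psi',\qquad\psi'(0)<0,$$
with $\kappa\ge0$ constant. If $\psi''(0)\le0$, then $\psi'\le\psi'(0)$ on $[0,\infty)$, which contradicts $\psi>0$. So $\rho>0$ on $U_+$, and the claim follows.

\smallskip
\emph{The open set $U_-$ is empty.} Consider a meridian through a point of $U_-$. By \eqref{Qf} we have $\nabla_f\vartheta=\theta(f)\vartheta$, so $\vartheta$ has no zero along it. Thus $f(K)=0$ where $c\ne0$. The same holds where $c=0$, since there $f=-a$. So $K$ is constant along the meridian, and \eqref{mer} is a pendulum equation:
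$$(\phi')^2=C+K\sin^2\phi,\qquad C=-\kappa s^2>0\ \text{ constant}.$$
If $C+K>0$, then $\phi$ runs through $(0,\pi)$ in finite time. If $C+K<0$, then $\phi$ leaves $0$ or $\pi$ and returns to it in finite time. In both cases both ends of the meridian are poles, which is excluded. Hence $C+K=0$. This means that $\lambda=\epsilon c$ on $U_-$, where $\epsilon=\pm\sqrt{-K}$ is non-zero and locally constant.

Along the meridian $c'=-\epsilon sc$. So the meridian stays in $U_-$, and it is infinite in the direction $\sgn(\epsilon)f$. As $\dot\lambda=-\epsilon sp$, equation \eqref{fp} reduces to $cf(p)=p^2$. In the infinite direction, $y:=\sgn(\lambda)p$ thus satisfies $y'=y^2/|c|\ge y^2$. This forces $y\le0$. From $\nu=\epsilon\cot\phi$ and \eqref{rho} we get
$$\rho=\frac{\lambda p}{sc^2}\le0\quad\text{on }U_-.$$
Therefore $\rho=0$ on the open set $U_-$. Then \eqref{drho} gives $\kappa\vartheta=0$ on $U_-$, so $U_-$ is empty.

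\smallskip
Thus $U_1=U_+$ is open and of measure zero, hence empty.
\end{proof}

\begin{lemma}\label{step2}
There are no horizontal leaves, and $p=0$ on $M^\circ$.
\end{lemma}

\begin{proof}
As $\dot b=0$ and $\dv b=j\nu$, we have $\dot\nu=0$. The set $M^\circ$ is dense in the open set $\{s^2+\lambda^2>0\}$, so on the latter
\begin{equation}\label{q}
\dot V=qV,\qquad\dot\lambda=q\lambda,\qquad q:=\tfrac12\,a\big(\log(s^2+\lambda^2)\big).
\end{equation}

\emph{Suppose that there is a horizontal leaf.} The set of $t\in\R$ for which $\{t\}\times N$ is a leaf is closed, non-empty and different from $\R$. It is invariant under the non-trivial group of translations of $\R$ induced by $\pi_1(M)$. This group is therefore discrete, and the subgroup $\Gamma_0\subset\pi_1(M)$ acting trivially on $\R$ acts cocompactly on $N$. Let $J$ be a component of the complement of this set; it is a bounded interval.

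By \eqref{q}, the poles in $J\times N$ form a set $J\times\mathcal P$, and $b$ and $\nu$ descend to $N\setminus\mathcal P$. The set $\mathcal P$ is discrete, because $\nabla_XV=\lambda X$ for $X\in B$ at a pole. All these objects are $\Gamma_0$-invariant.

The function $c$ cannot vanish on an open subset of $J\times N$. Otherwise $\dot c=\lambda+c\theta(a)$ would give $\lambda=0$ there. By \eqref{q}, $\lambda$ and then $c$ would vanish on a whole segment $J\times\{x\}$, whereas $|c|=1$ at its endpoints. So Lemma~\ref{step1} gives $\vartheta=0$, and $\nabla_Xb=\nu X_{B'}$ on $N\setminus\mathcal P$. In particular $b$ is closed, and its integral curves are geodesics.

Take an infinite end of a meridian in $J\times N$. Along it $t$ is bounded, $t'=-s$, and $s'$ is bounded. Hence $s\to0$ and $|c|\to1$. Its projection to $N$ therefore eventually runs along an integral curve of $\pm b$ of infinite length. We now distinguish two cases.

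If $\mathcal P\neq\emptyset$, every geodesic of $N$ issuing from a point of $\mathcal P$ is initially the projection of a meridian. So it is an integral curve of $\pm b$ until it meets $\mathcal P$ again. By cocompactness, every point of $N$ is joined to $\mathcal P$ by such a geodesic of length at most some constant $d$. All integral curves of $b$ then have length at most $2d$, a contradiction.

If $\mathcal P=\emptyset$, then $b=\di\sigma$ on $N$, and the flow of $b$ identifies $N$ with $\R\times\sigma^{-1}(0)$. The function $\nu$ is constant along $B'$, so it depends only on $\sigma$. The group $\Gamma_0$ acts on $\sigma$ by a non-trivial group of translations preserving $\nu$. Hence $\nu=\nu_0+\di\chi/\di\sigma$, where $\nu_0$ is a constant and $\chi(\sigma)$ is $\Gamma_0$-invariant. Integrating
$$\dv(\exp(-j\chi)\,b)=j\nu_0\exp(-j\chi)$$
over $N/\Gamma_0$ gives $\nu_0=0$. Along the meridian, $(\log s)'=c\nu$ is then the derivative of the bounded function $\chi$. This contradicts $s\to0$.

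\smallskip
\emph{So no leaf is horizontal.} Then $q$ is smooth on $M$, and $s^2+\lambda^2$ has a positive lower bound. On $M^\circ$ we have $q=p\cot\phi$, and \eqref{fp} and \eqref{q} give
\begin{equation}\label{fq}
f(q)=p^2/s\ge sq^2.
\end{equation}
Along an infinite end of a meridian, $\int s=\infty$. Indeed, otherwise $s\to0$, so $|s'|=|c\lambda|$ would eventually be bounded below by a positive constant, which is impossible. As $q$ is monotone and bounded, \eqref{fq} shows that $q\to0$ along every infinite end.

At a pole with $c\lambda>0$, meridians start, and their other end is infinite. So $q\le0$ at such a pole. Likewise $q\ge0$ at a pole with $c\lambda<0$. By \eqref{q}, the orbit of a pole under the flow of $a$ consists of poles with the same sign of $c\lambda$. Hence $\lambda^2$ is monotone along this orbit. Every orbit of an isometric flow on a compact manifold is recurrent, so $\lambda^2$ is constant along it. Thus $q=0$ at all poles.

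We have shown that $q$ tends to $0$ at both ends of every meridian. By \eqref{fq}, $p=0$.
\end{proof}

\begin{proposition}\label{tilt1}
If no leaf of $F$ in $\widetilde M$ is compact, then (II) holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{step2}, $\Sigma:=M\setminus M^\circ$ consists of poles. The section $V$ of $B$ vanishes transversally there, so $\Sigma$ is a closed submanifold of codimension $n-1\ge2$.

Since $\dot b=0$ and $p=0$, the preimage of $M^\circ$ in $\widetilde M$ is $\R\times N^\circ$, and $\phi$ and $b$ descend to $N^\circ$. Now $\di\phi=b(\phi)b$ and $\lambda=f(\phi)=c\,b(\phi)$. So the leaves of $B'$ in $N^\circ$ are totally umbilical with principal curvature $\nu=b(\log s)$. They are therefore totally geodesic for the metric $s^{-2}g_N$. This metric is complete on $N^\circ$, because $s\le1$ and $s$ is Lipschitz on $N$.

By Theorem~\ref{PR}, the universal cover of $N^\circ$ is a product $I\times N_2$ with
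$$g_N=\mu^2\di\sigma^2+\sin^2\!\phi(\sigma)\,g_2,\qquad b=\mu^{-1}\partial_\sigma.$$
Here $\vartheta=\nabla_bb=-(\nabla\log\mu)_{B'}$. So the equation $c\vartheta=0$ is exactly the condition on $\mu$ in case (b) of Definition~\ref{tilted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\rk A\ge2$, then $U=\emptyset$ by Propositions~\ref{thetaB} and~\ref{integral}, and (I) holds by Proposition~\ref{commute}. If $\rk A=1$ and $\rk E\ge2$, then (I) or (II) holds by Propositions~\ref{commute} and~\ref{tilt2}. If $\rk A=\rk E=1$, then (III) or (II) holds by Propositions~\ref{compact} and~\ref{tilt1}. The converse is Proposition~\ref{converse}.
\end{proof}

\section{Appendix}

Here we solve \eqref{star} at a point of $U$, in the notation of \eqref{frame}.

\begin{lemma}\label{alg}
Assume that $SP\ne PS$ and that $B$, $E$, $F$ have dimension at least $2$. If $H$ satisfies \eqref{star}, there are $u,w\in\R$ such that $H_0:=H-uP-wS$ has the following properties.
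\begin{enumerate}[label=(\roman*)]
\item If $\dim A=1$, then $H_0X=\la\varrho,X\ra a$ for some $\varrho\in B$.
\item If $\dim A\ge2$, then $H_0=0$, unless $n=4$ and the endomorphism $Y\mapsto(SY)_B$ of $B$ is scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a bivector \emph{split} if it commutes with $S$, that is, if it has no component in $E\wedge F$. A bivector is split if and only if its components in $\Lambda^2\Pi$, $\Pi\wedge\Pi^\perp$ and $\Lambda^2\Pi^\perp$ are split. Define an automorphism $\Phi$ of $\Pi^\perp$ by
$$\Phi x:=\frac sc\,x_E-\frac cs\,x_F.$$
The following facts are immediate from \eqref{frame}, for $x,y\in\Pi^\perp$.
\begin{itemize}
\item The only split element of $\Lambda^2\Pi$ is $0$.
\item $a\wedge x+b\wedge y$ is split if and only if $y=\Phi x$.
\item $x\wedge y$ is split if and only if $\Phi x\wedge\Phi y$ is split.
\item For $x\neq0$, the space $C(x):=\{y\in\Pi^\perp\mid x\wedge y\text{ is split}\}$ equals $E'$ if $x\in E'$, equals $F'$ if $x\in F'$, and equals $\R x$ otherwise. In all cases, the wedge product of two elements of $C(x)$ is split.
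\end{itemize}

Both $P$ and $S$ satisfy \eqref{star}, and $Pa,Sa$ span $\Pi$. We can therefore choose $u,w$ so that $v:=H_0a\in\Pi^\perp$. Let $X\in A'$ and $Y\in B'$. Applying \eqref{star} for $H_0$ successively to the pairs $(a,Y)$, $(a,b)$, $(X,b)$ and $(X,Y)$, we obtain linear forms $\beta$ on $B'$ and $\beta'$ on $A'$, and a number $r$, such that
\begin{align}
&H_0Y=\beta(Y)a,&&v\wedge Y\text{ is split},\label{a1}\\
&H_0b=ra-\Phi^{-1}v,&&\label{a2}\\
&H_0X=\beta'(X)b+r\Phi X,&&v\wedge\Phi X\text{ is split},\label{a3}\\
&\beta'(X)Y=-\beta(Y)\Phi X,&&r\,\Phi X\wedge Y\text{ is split}.\label{a4}
\end{align}

If $\dim A=1$, then $B'=E'\oplus F'$ with both summands non-zero. So \eqref{a1} forces $v=0$, and (i) follows from \eqref{a1} and \eqref{a2}.

Now let $\dim A\ge2$ and $H_0\ne0$, so that one of $r,v,\beta,\beta'$ is non-zero. We claim that
\begin{equation}\label{dagger}
\Phi X\wedge Y\text{ is split for all }X\in A',\ Y\in B'.
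\end{equation}
If $r\ne0$, this is \eqref{a4}. If $v\ne0$, it holds because $\Phi X$ and $Y$ lie in $C(v)$. If $\beta$ or $\beta'$ is non-zero, the first equation in \eqref{a4} shows that $\Phi A'$ and $B'$ are the same line, and \eqref{dagger} holds again.

If $B'$ contained a non-zero vector of $E'$, then \eqref{dagger} would give $A'\subset E'$ and then $B'\subset E'$. This contradicts $F'\ne0$. Similarly $B'\cap F'=0$. So $C(Y)=\R Y$ for all non-zero $Y\in B'$, and \eqref{dagger} shows that $A'$ and $B'=\Phi A'$ are lines. In particular $n=4$.

For a unit vector $X\in A'$, the relation $\la X,\Phi X\ra=0$ gives $|X_E|=c$ and $|X_F|=s$. Then $Y=\Phi X$ is a unit vector with $\la SY,Y\ra=s^2-c^2=\la Sb,b\ra$ and $\la SY,b\ra=0$. This is the exceptional case in (ii).
\end{proof}

\end{document}
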